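\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{question}{\bf Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tU}{\widetilde U}
\newcommand{\bK}{\mathbf{K}}
\DeclareMathOperator{\core}{core}

\begin{document}

\title{On rational functions which locally take the same values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a finiteness theorem in Davenport's problem for rational functions. If two rational functions over a number field have the same value set modulo almost all primes, then their degrees are bounded in terms of the degree of the field and the degree of their largest common left composition factor. Nothing is assumed about decomposability or monodromy, and an explicit series shows that the bound must depend on the field. We also treat functions whose values are covered by those of $r$ others. In particular, every locally representing set of $r$ rational functions has a member whose degree is bounded in terms of $r$.
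\end{abstract}

\maketitle

\section{Introduction and main results}

The rational function $u(X)=\frac{X^3-3X+1}{X(X-1)}$ takes the same value at $w$, $\frac1{1-w}$ and $\frac{w-1}{w}$. The negatives of these three numbers have product $1$, so in a finite field at least one of them is a square. Hence $u(X)$ and $u(-X^2)$ have the same values modulo all odd primes, although their degrees differ. In this example one function factors through the other. We ask how far apart two functions with the same local values can be.

\begin{definition}
Let $K$ be a number field and $f,g\in K(X)$ nonconstant. For a prime $\p$ of good reduction, put $\cV_\p(f)=f(\mathbb{P}^1(\F_\p))$. We call $f$ and $g$ \emph{Kronecker conjugate} if $\cV_\p(f)=\cV_\p(g)$ for all but finitely many $\p$. A \emph{left factor} of $f$ is a function $h\in\Qb(X)$ such that $f=h\circ f_0$ for some $f_0\in\Qb(X)$.
\end{definition}

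If $f$ and $g$ are Kronecker conjugate, then so are $h\circ f$ and $h\circ g$ for every nonconstant $h\in K(X)$. This gives pairs of arbitrarily large degree, and leads to the following form of Davenport's problem.

\begin{question}\label{q:main}
Must Kronecker conjugate rational functions of large degree have a common left factor of large degree?
\end{question}

Davenport's problem has mostly been studied for polynomials. Fried \cite{Fr73} solved it for indecomposable polynomials over $\Q$. Over other number fields, nontrivial indecomposable pairs occur only in the degrees $7$, $11$, $13$, $15$, $21$ and $31$, see \cite{Fr12}. M\"uller \cite{Mu97,Mu98} investigated decomposable polynomials, and Behajaina, K\"onig and Neftin \cite{BKN} recently solved the related problem of deciding when $f(X)-g(Y)$ is reducible for polynomials $f,g$. The polynomial theory rests on the totally ramified point at infinity, which forces Kronecker conjugate polynomials to have equal degrees and the same geometric Galois closure. Both conclusions fail in the example above. See \cite{Gu} for a survey which includes general covers. Our main result answers Question \ref{q:main} over every number field.

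\begin{theorem}\label{thm:main}
For all $d,e\in\mathbb{N}$ there is a constant $C=C(d,e)$ with the following property. Let $K$ be a number field of degree at most $e$, and let $f,g\in K(X)$ be Kronecker conjugate. Then at least one of the following holds:
\begin{itemize}
\item[1)] $\deg(f)\le C$ and $\deg(g)\le C$, or
\item[2)] $f$ and $g$ have a common left factor of degree $>d$.
\end{itemize}
\end{theorem}

In particular, Kronecker conjugate functions over $\Q$ without a nonlinear common left factor have absolutely bounded degree. Even the task of bounding $\deg(g)$ in terms of $\deg(f)$ is the genus zero case of a conjecture of Neumann and Praeger on Kronecker classes, for which see \cite{AS}. In Theorem \ref{thm:main}, neither degree is given in advance.

Fried \cite{Fr74} considered the more general situation in which the values of one function are covered by those of several others. Here we obtain a bound which does not depend on the field.

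\begin{theorem}\label{thm:incl}
For all $r\in\mathbb{N}$ and $\varepsilon>0$ there is a constant $C=C(r,\varepsilon)$ with the following property. Let $K$ be a number field, and let $f,g_1,\dots,g_r\in K(X)$ be nonconstant with
$$\cV_\p(f)\subseteq \cV_\p(g_1)\cup\dots\cup\cV_\p(g_r)\quad\text{for almost all }\p.$$
Then for some $i$, at least one of the following holds:
\begin{itemize}
\item[1)] $\deg(g_i)\le C$, or
\item[2)] the numerator of $f(X)-g_i(Y)$ has an irreducible factor over $\Qb$ whose degree in $Y$ is at most $\varepsilon\deg(g_i)$.
\end{itemize}
\end{theorem}

The case $f=X$ is the subject of Klahn and K\"onig \cite{KK}. They say that $g_1,\dots,g_r$ \emph{locally represent} $K$ if each $t_0\in K$ is, for almost all $\p$, a $K_\p$-value of some $g_i$. They restrict the members of minimal such sets under the assumption that all members are geometrically indecomposable. We need no such assumption for the following.

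\begin{corollary}\label{cor:rep}
Every set of $r$ rational functions which locally represents a number field has a member whose degree is bounded in terms of $r$ alone.
\end{corollary}

The bound has to grow with $r$, and it cannot hold for all members of a minimal set, by \cite[Corollary 3.3 and Lemma 5.2]{KK}. Finally, we show in Section \ref{sec:exist} that the dependence on $e$ in Theorem \ref{thm:main} cannot be removed. Let $T_n$ be the Chebyshev polynomial, normalized by $T_n(X+X^{-1})=X^n+X^{-n}$.

\begin{theorem}\label{thm:example}
Let $n\ge4$ be a power of $2$, and let $u$ be as above. The functions
$$f=u\circ\frac{2+T_n}{4},\qquad g=u\circ\frac{2-T_n}{4}$$
of degree $3n$ are Kronecker conjugate over $\Q(\zeta_{2n})$, and have no common left factor of degree $>6$.
\end{theorem}

The difficulty in Theorems \ref{thm:main} and \ref{thm:incl} lies in long compositions of functions of small degree, about which the classification of primitive monodromy groups says nothing. We pass to a limit in which such compositions become infinite towers of rational function fields. The key step, Proposition \ref{prop:full}, shows that the far ends of two such towers are independent unless the towers are commensurable. The exceptions are towers involving arbitrarily large alternating groups, and towers arising from $\mathbb{G}_m$ or from elliptic curves. For the former we use the classification in the preprint \cite{NZ} of Neftin and Zieve, and thereby the classification of finite simple groups. For the latter we use Merel's theorem \cite{Me}. The proof does not give explicit constants.

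Several tools are adapted from earlier work. Our use of the Riemann--Hurwitz formula in Section \ref{sec:towers} follows an idea of Pakovich \cite{Pa}: a cover with irreducible genus zero pullbacks along maps of unbounded degree has Galois closure of genus at most one. The averaging in Theorem \ref{thm:tower} is a variant of the fixed point martingale used for iterates of a single function \cite{Jo,FR}. Lemmas \ref{lem:few}b) and \ref{lem:cw} use methods familiar from \cite{GT}.

\section{Preliminaries}

\subsection{Value sets and Galois groups}

Let $k$ be an algebraically closed field of characteristic $0$, and let $\Gamma$ be the absolute Galois group of $k(t)$. Facts about complex curves carry over to $k$ by the Lefschetz principle. All subgroups of profinite groups are closed. We write $\core_S(R)=\bigcap_{s\in S}R^s$ and $\core(R)=\core_\Gamma(R)$. The letter $N$, with or without decorations, always denotes an open normal subgroup.

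Suppose that $k=\overline K$, and let $\cA\trianglerighteq\Gamma$ be the absolute Galois group of $K(t)$. For nonconstant $f\in K(X)$, let $\tU_f\le\cA$ be the stabilizer of a root of $f(X)-t$, and put $U_f=\tU_f\cap\Gamma$. Then $\cA=\Gamma\tU_f$. By L\"uroth's theorem, $f$ and $g$ have a common left factor of degree $n$ if and only if some subgroup of index $n$ in $\Gamma$ contains $U_f$ and a conjugate of $U_g$. The degrees in $Y$ of the factors of $f(X)-g(Y)$ over $k$ are the orbit lengths of $U_f$ on $\Gamma/U_g$. The following translation is well known.

\begin{lemma}\label{lem:transl}
Let $K$ be a number field, and assume $\cV_\p(f)\subseteq\bigcup_i\cV_\p(g_i)$ for almost all $\p$. Then $\tU_f\subseteq\bigcup_i\bigcup_{\gamma\in\Gamma}\tU_{g_i}^\gamma$, and hence
\begin{equation}\label{eq:cover}
U_f\subseteq\bigcup_i\bigcup_{\gamma\in\Gamma}U_{g_i}^\gamma .
\end{equation}
\end{lemma}

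\begin{proof}
Suppose that $\sigma\in\cA$ fixes a root of $f(X)-t$, but no root of any $g_i(X)-t$. By Hilbert's irreducibility theorem, some specialization $t\mapsto t_0\in K$ preserves the Galois group together with its action on all these roots. By Chebotarev's theorem, infinitely many primes $\p$ have the image of $\sigma$ as a Frobenius element. For almost all of these, the reduction of $t_0$ lies in $\cV_\p(f)$ but in no $\cV_\p(g_i)$.
\end{proof}

\subsection{Genus and branch points}\label{sec:genus}

An open subgroup $V\le\Gamma$ corresponds to a cover $X_V\to\mathbb{P}^1$, whose genus we denote by $g_V$. An arbitrary subgroup has \emph{genus $0$}, resp.\ \emph{genus $\le1$}, if this holds for all its open overgroups. For open subgroups $V'\le V$, let $\beta(V,V')$ be the number of branch points of $X_{V'}\to X_V$. This number is subadditive along chains, and does not change if $V'$ is replaced by $\core_V(V')$. Put
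$$\kappa(V)=\frac{2g_V-2}{[\Gamma:V]}.$$
The Riemann--Hurwitz formula gives
\begin{equation}\label{eq:rh}
\frac{\beta(V,V')}{[\Gamma:V']}\le\kappa(V')-\kappa(V)\le\frac{\beta(V,V')}{[\Gamma:V]},
\end{equation}
as well as
\begin{equation}\label{eq:rhgal}
\kappa(V')-\kappa(V)\ge\frac{\beta(V,V')}{2[\Gamma:V]}\qquad\text{if }V'\trianglelefteq V.
\end{equation}

\begin{lemma}\label{lem:few}
\begin{itemize}
\item[a)] The number of overgroups of index $\le n$ in $\Gamma$ of a subgroup of genus $0$ is bounded in terms of $n$.
\item[b)] Suppose that the monodromy group of a rational function has a transitive normal subgroup $M$. If $M$ is abelian, the function has at most $8$ branch points. If $M$ is a power of a nonabelian simple group $T$, it has at most $4|T|$.
\end{itemize}
\end{lemma}

\begin{proof}
a) It suffices to treat open subgroups $U$. A branch point of $X_V\to\mathbb{P}^1$, where $V\ge U$ has index $\le n$, has at most $(1-\frac1n)[\Gamma:U]$ preimages in $X_U$. There are fewer than $2n$ such points. The fundamental group of their complement has boundedly many subgroups of index $\le n$.

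b) If every element $\sigma\ne1$ moves a proportion at least $c$ of the points, then there are at most $4/c$ branch points, by Riemann--Hurwitz. If $\sigma$ centralizes $M$, it has no fixed point. If $M$ is abelian, the fixed points of $\sigma$, if any, form an orbit of $C_M(\sigma)$, so that $c=\frac12$ works.

Now let $M$ be a power of $T$, and suppose that $\sigma$ does not centralize a simple factor $T_1$. The group $T_1$ acts faithfully on each of its orbits. If $\sigma$ fixed such an orbit pointwise, then $x$ and $x^\sigma$ would agree on it for all $x\in T_1$. This is impossible both if $T_1^\sigma=T_1$ and if $T_1^\sigma$ commutes with $T_1$. Hence $c=1/|T|$ works.
\end{proof}

Representations are continuous and complex, unless stated otherwise.

\begin{lemma}\label{lem:cw}
Let $P$ have genus $0$, let $M\trianglelefteq\Gamma$ be open, and let $\theta$ be an irreducible representation of $M$ with a nonzero vector fixed by $P\cap M$. Then the stabilizer $S$ in $PM$ of the isomorphism class of $\theta$ has genus $\le1$.
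\end{lemma}

\begin{proof}
Put $V=P\core(\ker\theta)$. The permutation representation of $PM$ on $PM/V$ contains $\theta$ upon restriction to $M$. Let $\rho$ be a constituent lying over $\theta$. By Clifford theory, $\rho$ is induced from an irreducible representation $\rho_0$ of $S$. Let $Z=X_{\core(\ker\theta)}$. Since $H^1(Z)^V=H^1(X_V)=0$, the representation $\rho$ does not occur in $H^1(Z)$. By Frobenius reciprocity, neither does $\rho_0$. By the equivariant Riemann--Hurwitz formula, the character of $\mathrm{Gal}(Z/X_S)$ on $H^1(Z)$ is
$$2\cdot\mathbf 1+(2g_S-2)\,\mathrm{reg}+\sum_b\big(\mathrm{reg}-\mathrm{Ind}_{I_b}\mathbf 1\big),$$
where $I_b$ is an inertia group over the branch point $b$. The multiplicity of $\rho_0$ is thus at least $(2g_S-2)\dim\rho_0$, whence $g_S\le1$.
\end{proof}

By Lemma \ref{lem:few}a), any countable family of subgroups which are open or of genus $0$ comes from a countably based quotient of $\Gamma$. When dealing with sequences, we work in such a quotient. We write $H_n\to H$ if, for each $N$, one has $H_nN=HN$ for large $n$. Every sequence of subgroups has a convergent subsequence. Limits respect inclusions, normality and products with normal subgroups. An open overgroup of $H$ contains $H_n$ for large $n$.

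\begin{definition}
A sequence of open subgroups $H_n$ is \emph{thin} if $\limsup\kappa(H_n)\le0$.
\end{definition}

By \eqref{eq:rh}, a thin sequence remains thin if its members are enlarged. An open subgroup containing infinitely many of its members therefore has genus $\le1$. In particular, \emph{the limit of a thin sequence has genus $\le1$}.

\subsection{Indecomposable functions of large degree}\label{sec:large}

A \emph{step} is a pair $V'<V$ of open subgroups of genus $0$ with $V'$ maximal in $V$. Then $X_{V'}\to X_V$ is an indecomposable rational function. The step lies \emph{above} $U$ if $U\le V'$. We use the genus $0$ case of \cite[Theorem 1.1]{NZ}; compare \cite[Theorems 2.6 and 2.7]{KK}.

\begin{theorem}[Neftin--Zieve]\label{thm:nz}
There is $n_0\in\mathbb{N}$ such that the monodromy group $G$ of every indecomposable $h\in k(X)$ of degree $n>n_0$ is of one of the following types.
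\begin{itemize}
\item[(1)] The socle of $G$ is $A_\ell$ acting on points or on $2$-element subsets, or is $A_\ell^2$ in the product action of degree $\ell^2$.
\item[(2)] One has $n\in\{p,p^2\}$ for a prime $p$, and $G$ has a regular elementary abelian normal subgroup of index $\le6$, the group of translations. The Galois closure of $h$ has genus $\le1$.
\end{itemize}
\end{theorem}

Call a subgroup $U$ \emph{tame} if there is $b$ such that $A_b$ is not a section of $\Gamma/\core(U)$. Tameness passes to overgroups and to open subgroups of $U$. For given $b$ there is $n_1\ge2$ such that every indecomposable function without a section $A_b$ in its monodromy group has degree $\le n_1$ or is of type (2). Such a function has at most $2n_1$ branch points. Putting $\beta_1=4n_1$, we obtain:
\begin{itemize}
\item[$(*)$] A rational function without a section $A_b$ in its monodromy group, whose degree is $\le n_1$, a prime or the square of a prime, has at most $\beta_1$ branch points.
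\end{itemize}
This applies to all steps above a tame subgroup.

Put $m_0=n_0+12$. The monodromy group of a composite embeds into the iterated wreath product of those of its factors. So if $U$ has genus $0$ and $A_b$ is a section of $\Gamma/\core(U)$, with $b\ge m_0$, then some step above $U$ is of type (1) with $\ell\ge b$. Call a chief factor $N_1/N_2$ of $\Gamma$ \emph{large} if it is isomorphic to $A_m^s$ with $m\ge m_0$.

\begin{lemma}\label{lem:chief}
Let $U$ have genus $0$, and let $V'<V$ be a step above $U$ of type (1) with $\ell\ge m_0$. Assume $N\cap V\not\le V'$. Then every chief series of $\Gamma$ leading from $N$ into $\core(V')$ has a large factor $N_1/N_2$ with $m\ge\ell$ and $UN_1\ne UN_2$.
\end{lemma}

\begin{proof}
Let $N_2$ be the first term with $N_2\cap V\le V'$, and let $N_1$ be its predecessor. Write $N_1/N_2\cong T^s$ with $T$ simple. On $V/V'$, the group $N_2\cap V$ acts trivially, whereas $N_1\cap V$ induces a group containing the socle. So $A_\ell$ is a section of $T$. As $UN_2\cap V=U(N_2\cap V)\le V'$, we have $UN_1\ne UN_2$. Choose a maximal subgroup of $UN_1$ containing $UN_2$. The monodromy group of the resulting step has a nontrivial power of $T$ as a normal subgroup, and hence has degree at least $\ell$. By Theorem \ref{thm:nz}, $T\cong A_m$ with $m\ge\ell$.
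\end{proof}

A large chief factor gives an action of $\Gamma/N_2$ on the disjoint union $\Omega=\Omega_1\sqcup\dots\sqcup\Omega_s$ of the natural sets of its simple factors. Here $N_1$ induces $M=\prod_i\mathrm{Alt}(\Omega_i)$. Let $D(U)$ be the union of the $U$-orbits of length $\le2$ in $\Omega$, and let $M_D$ be the pointwise stabilizer in $M$ of a set $D$. The \emph{relative size} of an orbit is its length divided by the size of the set acted upon.

\begin{lemma}\label{lem:alt}
Let $N_1/N_2\cong A_m^s$ be a large chief factor, and let $P$ and $U$ have genus $0$.
\begin{itemize}
\item[a)] The set $D(U)$ has at most two points in each $\Omega_i$, and the image of $U\cap N_1$ in $M$ contains $M_{D(U)}$. In particular, $D(U)\neq\emptyset$ if $UN_1\ne UN_2$.
\item[b)] For each $\sigma\in P$, some $\tau\in\sigma(P\cap N_1)$ has no cycle of length $\le2$ outside $D(P)$.
\item[c)] If such an element $\tau$ lies in $UN_2$, then $D(U)\subseteq D(P)$. If in addition $UN_1\ne UN_2$, then $P$ has an orbit of relative size $\le4/m$ on $\Gamma/UN_2$.
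\end{itemize}
\end{lemma}

\begin{proof}
a) Descend from $UN_1$ to $UN_2$ along a chain of steps. All groups $V$ in the chain have the same orbits $I$ on $\{1,\dots,s\}$. We show by induction that each $V$ preserves a set $D$ such that $M_D\le V/N_2$ and $D$ has at most two points in each $\Omega_I=\bigcup_{i\in I}\Omega_i$. For $V=UN_2$ such a set must be $D(U)$, and the assertion follows.

For $V=UN_1$ take $D=\emptyset$. Let $V'<V$ be the next step. If $M_D\le V'/N_2$, we keep $D$. Otherwise, the normal subgroup $M_D$ of $V/N_2$ is transitive on $V/V'$. It is a product of alternating groups of degree $\ge m-2$. Hence the step is of type (1), and $M_D$ induces the socle. It follows that $M_D\cap V'/N_2$ is the setwise stabilizer in $M_D$ of a set $D_1\subseteq\Omega\setminus D$ of one or two points. This group is normalized by $V'$, and $D_1$ is the union of its orbits of length $\le2$ outside $D$. So $V'$ preserves $D'=D\cup D_1$, and $M_{D'}\le V'/N_2$.

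Suppose that $D'$ has $a$ points in each $\Omega_i$ with $i\in I$, where $1\le a\le4$. The group $UN_1$ acts on the orbit of the set $D'\cap\Omega_I$ in a primitive product action of degree $\binom ma^{|I|}$, with socle $A_m^{|I|}$. The stabilizer contains $V'$, and thus has genus $0$. Theorem \ref{thm:nz} gives $a|I|\le2$, completing the induction.

b) From each cycle of $\sigma$ on $\{1,\dots,s\}$, say of length $j$, pick one index $i$. By a), we may multiply $\sigma$ by any element of $\mathrm{Alt}(\Omega_i\setminus D(P))$. In this way $\sigma^j$ can be made to induce any permutation of $\Omega_i\setminus D(P)$ of a certain parity. Permutations without cycles of length $\le2$ exist in both parities.

c) The first assertion is clear. For the second, let $D_1\subseteq D(U)$ be a $U$-orbit. The stabilizer of the set $D_1$ contains $UN_2$. This set has at least $m$ images under $\Gamma$, but at most four under $P$.
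\end{proof}

\section{First observations on infinite towers}\label{sec:towers}

A subgroup of genus $0$ and infinite index corresponds to an infinite tower of rational functions. We separate those towers which behave like towers of isogenies.

\begin{definition}
A subgroup of $\Gamma$ is \emph{flat} if it contains the commutator subgroup of an open subgroup of $\Gamma$. It is \emph{curved} if it is tame, has genus $\le1$, and is not flat.
\end{definition}

Flatness passes to overgroups and to open subgroups. Recall that a finite subgroup of $\mathrm{PGL}_2(k)$ of order $>60$ is cyclic or dihedral. Its largest cyclic subgroup, the group of \emph{rotations}, has two fixed points, which we call the \emph{poles}. The kernel of a surjection between two such groups consists of rotations, and rotations map onto rotations.

\begin{lemma}\label{lem:flat}
Let $R$ have genus $\le1$. If $R$ has an open overgroup of genus $1$, or if $R$ is normal in an open subgroup, then $R$ is flat. In particular, curved subgroups have genus $0$ and infinite index.
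\end{lemma}

\begin{proof}
If $W\ge R$ has genus $1$, then all open subgroups between $R$ and $W$ give unramified, hence abelian, covers of $X_W$. Thus $[W,W]\le R$. If $R$ has genus $0$ and is normal in an open subgroup $S$, then $S/R$ is an inverse limit of finite subgroups of $\mathrm{PGL}_2(k)$. It is therefore finite, or has a procyclic subgroup of index $\le2$.
\end{proof}

\begin{proposition}\label{prop:index}
Let $S$ be tame, of genus $0$ and of infinite index. There is a constant $c$ such that every subgroup $R\le S$ of genus $\le1$ with $[S:R]>c$ is flat.
\end{proposition}

\begin{proof}
We first show that $\core_S(R)$ has genus $\le1$. Let $W\ge R$ be open, and let $V_n$ be open subgroups decreasing to $S$. As $V_n\cap W$ has genus $\le1$, we have $\beta(V_n,V_n\cap W)\le2[\Gamma:W]$. By \eqref{eq:rh}, the groups $\core_{V_n}(V_n\cap W)$ form a thin sequence. They lie in $\core_S(W)$, which thus has genus $\le1$. Every open overgroup of $\core_S(R)$ contains such a group $\core_S(W)$.

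We may therefore assume $R\trianglelefteq S$, and by Lemma \ref{lem:flat} also that $R$ has genus $0$. Take $c=\max(60,2\beta_1)$, with $\beta_1$ as in $(*)$. Choose $N_0$ such that $\Delta=SN_0/RN_0$ has order $>c$. For open $V$ with $S\le V\le SN_0$, put $Y_V=X_{V\cap RN_0}$. This is a curve of genus $0$, on which $\Delta$ acts faithfully with quotient $X_V$.

For a step $V'<V$ in this range, the map $Y_{V'}\to Y_V$ is $\Delta$-equivariant. It has the same degree as the step, and its monodromy group is a subgroup of that of the step. By $(*)$, it has at most $\beta_1$ branch points. These form a $\Delta$-invariant set, and $\Delta$ has more than $\beta_1$ rotations. So the branch points are the two poles. Both are then totally ramified, and their preimages are the poles of $Y_{V'}$.

For $N\le N_0$, the cover $X_{RN}\to Y_{SN}$ is the quotient by the kernel of $SN/RN\to\Delta$, and hence is also branched at most over the poles. Thus $X_{RN}\to X_{RN_0}$ has at most two branch points, and is cyclic. As $N$ was arbitrary, $R$ contains $[RN_0,RN_0]$.
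\end{proof}

Applying Proposition \ref{prop:index} to a curved subgroup and to its overgroups gives the following.

\begin{corollary}\label{cor:curved}
Let $U$ be curved.
\begin{itemize}
\item[a)] The subgroups of $U$ of genus $\le1$ are curved and have bounded index in $U$.
\item[b)] An overgroup of $U$ either is open in $\Gamma$, or is curved and contains $U$ with finite index.
\end{itemize}
\end{corollary}

A sequence of subgroups with an open limit need not be eventually constant. The next lemma gives a situation in which it is.

\begin{lemma}\label{lem:const}
Let $J_n$ be a thin sequence with a curved limit $R$. If $S_n\ge J_n$ converges to an open subgroup $S$, then $S_n=S$ for large $n$.
\end{lemma}

\begin{proof}
Suppose that $S_n\ne S$ along a subsequence. We may assume that $S_n< S$, and that $d_n=[S:S_n]$ either tends to infinity or is constant. Let $W$ be open with $R\le W\le S$, and put $w=[S:W]$. For large $n$, the group $S_n$ is transitive on $S/W$, and $J_n\le S_n\cap W$. So both $S_n$ and $S_n\cap W$ form thin sequences.

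If $d_n\to\infty$, then $\kappa(S_n)\to0$, and the left half of \eqref{eq:rh} gives $\beta(S_n,S_n\cap W)=o(d_n)$. By the right half, the groups $\core_{S_n}(S_n\cap W)=S_n\cap\core_S(W)$ form a thin sequence. Hence $\core_S(W)$ has genus $\le1$. As $W$ was arbitrary, so does $\core_S(R)$. By Lemma \ref{lem:flat}, $R$ is flat, a contradiction.

If $d_n=d$, choose $W$ with $w>2d$. Suppose that $X_{S_n}\to X_S$ has a branch point over which $X_W\to X_S$ is unramified. Then the degree-$d$ cover $X_{S_n\cap W}\to X_W$ has at least $w$ branch points, so that $\kappa(S_n\cap W)\ge1/(d[\Gamma:W])$. This is impossible for large $n$. Thus the covers $X_{S_n}\to X_S$ are eventually branched inside one finite set. There are only finitely many such covers of degree $d$, so $S_n$ eventually equals its limit, a contradiction.
\end{proof}

We will also need a description of flat towers. For a finitely generated abelian profinite group $T$ with pro-$p$ part $T_p$, write $T\otimes\Q_p=T_p\otimes_{\mathbb{Z}_p}\Q_p$.

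\begin{lemma}\label{lem:torus}
Let $U$ have genus $0$ and infinite index, and suppose that $U\cap N\trianglelefteq N$ for some $N$. For all sufficiently small $N$, the group $T=N/(U\cap N)$ and the kernel $U^0$ of the action of $U$ on $T$ have the following properties.
\begin{itemize}
\item[a)] The group $U^0$ has genus $\le1$, and $T$ is abelian with at most two generators.
\item[b)] No element of $U\setminus U^0$ has the eigenvalue $1$ on any of the spaces $T\otimes\Q_p$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $U^0$ is open in $U$, and can only grow as $N$ shrinks. Choose $N$ so small that it has stabilized. Then the fixed group in $T$ of an element of $U\setminus U^0$ is not open, and hence has Haar measure zero. Put $V=NU$ and $W=NU^0\trianglelefteq V$. The space $V/U$ can be identified with $T$, and an element of $V$ with a fixed point on it is conjugate into $U$. So the fixed set of each element of $V\setminus W$ has measure zero.

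Choose $N_n\le N$ such that $V_n=N_nU$ decreases to $U$. Then $V_n\cap W$ decreases to $U^0$, and $X_{V_n\cap W}\to X_{V_n}$ is the pullback of $X_W\to X_V$. Let $\gamma\in V$ generate an inertia group at one of the finitely many branch points of the latter cover. The points of $X_{V_n}$ over it correspond to the cycles of $\gamma$ on $V/V_n$. A cycle of length $j$ gives a branch point of the pullback only if $\gamma^j\notin W$. For each such $j$, there are $o([V:V_n])$ cycles of length $j$. For any $j$, there are at most $[V:V_n]/j$ longer cycles. Hence $\beta(V_n,V_n\cap W)=o([V:V_n])$. The sequence $V_n\cap W$ is therefore thin, and $U^0$ has genus $\le1$.

Note that $T\cong W/U^0$. After shrinking $N$ again, either $X_W$ has genus $1$, or $U^0$ has genus $0$ and $T$ is procyclic. Accordingly, $T$ is a quotient of the fundamental group of a curve of genus $1$, or of a projective line minus two points. This proves a). The action of $U$ on $T$ comes from automorphisms of that curve. Such an automorphism either acts trivially on the fundamental group, or has only roots of unity $\ne1$ as eigenvalues. This proves b). Both properties persist for smaller $N$.
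\end{proof}

\section{Fixed point free elements in infinite towers}

Throughout this section, $P$ and $U$ are subgroups of genus $0$ such that
\begin{equation}\label{eq:hyp}
\text{no conjugate of $U$ contains an open subgroup of $P$.}
\end{equation}
We write $P_N=P\cap N$. Our aim is to find elements of $P$ without a fixed point on $\Gamma/U$. The following proposition says that $P$, although possibly of infinite index, induces the full Galois group on every cover with few branch points far enough out in the tower of $U$.

\begin{proposition}\label{prop:full}
Assume that $U$ is curved and has no proper subgroup of genus $\le1$. For every $N$ and every $\beta\in\mathbb{N}$ there is an open subgroup $V_0\ge U$ such that
$$(P_N^\gamma\cap V)J=V$$
for all $\gamma\in\Gamma$, all open $V$ with $U\le V\le V_0$, and all open $J\trianglelefteq V$ with $\beta(V,J)\le\beta$.
\end{proposition}

\begin{proof}
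Otherwise there are counterexamples $(\gamma_n,V_n,J_n)$ with $V_n\to U$. We pass to subsequences freely. By \eqref{eq:rh} the sequence $J_n$ is thin. Its limit is a subgroup of $U$ of genus $\le1$, so $J_n\to U$. Put $Q_n=P_N^{\gamma_n}$.

\smallskip
\emph{Step 1: A representation linking the two towers.} Let $\Theta_n$ be the set of irreducible representations of $N$ which have a nonzero $Q_n$-fixed vector as well as a nonzero $(J_n\cap N)$-fixed vector. Suppose that some $N'\le N$ acts trivially in all of them. In the group algebra of a sufficiently large finite quotient of $N$, the product of the averaging idempotents of $Q_n$ and of $J_n\cap N$ is then unchanged by multiplication with that of $N'$. Comparing supports gives $N'\subseteq Q_nJ_n$. For large $n$ we also have $V_n\subseteq N'J_n$, and therefore $V_n=(Q_n\cap V_n)J_n$, contrary to assumption.

By a diagonal argument, we can thus choose $\vartheta_n\in\Theta_n$ such that
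\begin{equation}\label{eq:deep}
\text{each $N'\le N$ acts nontrivially in $\vartheta_n$ for all large $n$.}
\end{equation}
Put $\Lambda_n=\core(\ker\vartheta_n)$, and let $\Lambda_n\to\Lambda$. If $\overline U=U\Lambda$ were open, Lemma \ref{lem:const} would give $J_n\Lambda_n=\overline U$ for large $n$. Then $\overline U\cap N=(J_n\cap N)\Lambda_n$ would fix a nonzero vector of $\vartheta_n$. Its core would act trivially, contradicting \eqref{eq:deep}. By Corollary \ref{cor:curved}, $\overline U$ is curved and contains $U$ with finite index. In particular, $\Lambda$ is not flat.

\smallskip
\emph{Step 2: A thin sequence of centralizers.} As $\Lambda$ is not flat, each $N'$ satisfies $[N',N']\not\le\Lambda_n$ for large $n$. So we can choose $N_n\le N$ with $N_n\to1$ so slowly that $[N_n,N_n]\not\le\Lambda_n$. Let $M_n\trianglelefteq\Gamma$ be minimal subject to
\begin{equation}\label{eq:M}
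\Lambda_n\cap N_n\le M_n\le N_n\qquad\text{and}\qquad[N_n,M_n]\not\le\Lambda_n .
\end{equation}
Choose $M_n^-\ge\Lambda_n\cap N_n$ such that $M_n/M_n^-$ is a chief factor of $\Gamma$. By minimality, $M_n^-$ is abelian modulo $\Lambda_n$. Consider the chain
$$J_n\Lambda_n\ \le\ V_n\Lambda_n\ \le\ V_n\Lambda_nM_n^-\ \le\ V_n\Lambda_nM_n=:W_n.$$
Each of the three corresponding covers has boundedly many branch points. For the first, we have $\kappa(J_n\Lambda_n)\le\kappa(J_n)\le\beta/[\Gamma:V_n\Lambda_n]$, so \eqref{eq:rhgal} gives the bound $2\beta+4$. For the other two, apply Lemma \ref{lem:few}b) to the images of $M_n^-$ and of $M_n$. If the latter image is a nontrivial power of a nonabelian simple group, then this simple group occurs in a step above $U$, and so has order at most $n_1!$.

Since $W_n\to\overline U$, we have $[\Gamma:W_n]\to\infty$. By \eqref{eq:rh}, the groups
$$L_n=\core_{W_n}(J_n\Lambda_n)$$
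form a thin sequence. By Corollary \ref{cor:curved}a), its limit $L$ is curved and open in $\overline U$.

The normal subgroup $L_n\cap M_n$ of $M_n$ fixes a nonzero vector of $\vartheta_n$. It therefore acts trivially in some irreducible constituent $\theta_n$ of $\vartheta_n|_{M_n}$. Let $S_n\le\Gamma$ be the stabilizer of the isomorphism class of $\theta_n$, and let $C_n\trianglelefteq S_n$ be the kernel of its action on $M_n/\ker\theta_n$. Since $[L_n,M_n]\le L_n\cap M_n$, we have $L_n\le C_n$. Passing to limits, we obtain $L\le C\trianglelefteq S$.

\smallskip
\emph{Step 3: The group $S$ has infinite index.} Suppose that $S$ is open. The group $C$ has genus $\le1$, as it contains $L$, and so it is flat by Lemma \ref{lem:flat}. By Corollary \ref{cor:curved}b), $C$ is open. Lemma \ref{lem:const} now gives $C_n=C$ for large $n$. Then $[\core(C),M_n]$ is a normal subgroup of $\Gamma$ contained in $\ker\theta_n$. All constituents of $\vartheta_n|_{M_n}$ are conjugate to $\theta_n$, so this subgroup lies in $\Lambda_n$. As $N_n\le\core(C)$ for large $n$, this contradicts \eqref{eq:M}. Hence $S$ is curved and contains $L$ with finite index. In particular, $U\cap S$ is open in $S$.

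\smallskip
\emph{Step 4: Comparison with $P$.} Some constituent of $\vartheta_n|_{M_n}$ has a nonzero vector fixed by $Q_n\cap M_n$. After conjugation, $\theta_n$ has a nonzero vector fixed by $P^{\delta_n}\cap M_n$ for some $\delta_n\in\Gamma$. We may assume $\delta_n\to\delta$. By Lemma \ref{lem:cw}, the groups $S_n\cap P^{\delta_n}M_n$ have genus $\le1$. Their limit lies in $S\cap P^\delta$, which therefore has genus $\le1$ as well. By Corollary \ref{cor:curved}a), $S\cap P^\delta$ is curved.

By Corollary \ref{cor:curved}b), either $P$ is open in $\Gamma$, or $S\cap P^\delta$ is open in $P^\delta$. In the first case $\core(P_N)$ acts trivially in every $\vartheta_n$, contradicting \eqref{eq:deep}. In the second case $U\cap P^\delta$ is open in $P^\delta$, contradicting \eqref{eq:hyp}.
\end{proof}

\begin{theorem}\label{thm:tower}
Assume \eqref{eq:hyp}, and let $U$ be tame. Then there is $N_0$ such that the closed set $\bigcup_{\gamma\in\Gamma}U^\gamma$ meets $P_{N_0}$ in a nowhere dense subset of $P_{N_0}$.
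\end{theorem}

\begin{proof}
If $U$ is flat, choose $N_0$ with $[N_0,N_0]\le U$. Then $U\cap N_0$ has only finitely many conjugates. By \eqref{eq:hyp}, each of them meets $P$ in a nowhere dense subgroup.

Now let $U$ be curved. By Corollary \ref{cor:curved}a), it has a subgroup $U^+$ of genus $\le1$ of maximal index. Choose $N_0$ with $U\cap N_0\le U^+$. Then $U$ and $U^+$ have the same intersection with $N_0$. We may thus assume $U=U^+$, so that Proposition \ref{prop:full} applies.

Fix $N$, and apply the proposition with $\beta=\beta_1$. For every step $V'<V$ between $U$ and $V_0$, the group $P_N^\gamma\cap V$ is transitive on $V/V'$. By induction and compactness,
\begin{equation}\label{eq:trans}
V_0=(P^\gamma_N\cap V_0)U\quad\text{for all }\gamma\in\Gamma.
\end{equation}
Hence $P_N$ has finitely many orbits on $\Gamma/U$. For $\sigma\in P$, let $z_N(\sigma)$ be the number of these orbits which $\sigma$ preserves. For $N'\le N$, the orbit counting lemma for cosets shows that the average of $z_{N'}$ over $\sigma P_N$ is $z_N(\sigma)$.

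Suppose that some coset $\sigma P_N$ lies in $\bigcup_\gamma U^\gamma$. Choose it such that $m=z_N(\sigma)$ is minimal. Minimality and the averaging property give
\begin{equation}\label{eq:const}
z_{N'}(\tau)=m\qquad\text{for all }\tau\in\sigma P_N\text{ and all }N'\le N.
\end{equation}
After conjugating $P$, we may assume $\sigma\in U$. We will contradict \eqref{eq:const} by finding an element which preserves too many orbits.

Let $V_0$ now be given by Proposition \ref{prop:full} for $N$ and $\beta=m\beta_1$. Choose $N'\le N\cap V_0$ with $[V_0:N'U]>m$. By \eqref{eq:trans} for $N'$, there are open subgroups $V\ge U$ with $V=(P_{N'}\cap V)U$. Take a maximal one. As $V\le N'U$, we can ascend from $V$ by at most $m$ steps to a subgroup $V^*\le V_0$ with $[V^*:V]>m$. Put $J=\core_{V^*}(V)$. Then $\beta(V^*,J)\le m\beta_1$, so $P_N\cap V^*$ maps onto $V^*/J$.

The image of $P_{N'}\cap V^*$ in $V^*/J$ is therefore normal. Thus $(P_{N'}\cap V^*)V$ is a group, and it equals $V$ by the maximality of $V$. Normality now gives $P_{N'}\cap V^*\le J$.

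Consider the fibers of $\Gamma/U\to\Gamma/V$ over the points of $V^*/V$. They are translates of $V/U$ by elements of $P_N$, so each lies in a single $P_{N'}$-orbit. Different fibers lie in different orbits, since an element mapping one to another belongs to $V^*$, and $P_{N'}\cap V^*\le J$. Finally, since $\sigma\in V^*$, the coset $\sigma(P_N\cap V^*)$ contains an element $\tau\in J$. This element preserves all these fibers. Hence $z_{N'}(\tau)\ge[V^*:V]>m$, contradicting \eqref{eq:const}.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:incl}}

\subsection{Limits of rational functions}

Let $K_\nu$, $\nu\in\mathbb{N}$, be subfields of $\Qb$. Fix a nonprincipal ultrafilter on $\mathbb{N}$. Limits in $\nu$, and the phrase ``for most $\nu$'', refer to this ultrafilter. Let $\bK$ be the ultraproduct of the $K_\nu$. Write $\cA_\nu\trianglerighteq\Gamma_0$ for the absolute Galois groups of $K_\nu(t)$ and $\Qb(t)$, and $\cA\trianglerighteq\Gamma$ for those of $\bK(t)$ and $\overline{\bK}(t)$. The algebraic closure of $\bK(t)$ is taken inside the ultrapower of $\overline{\Q(t)}$.

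A finite extension of $\bK(t)$ is described by finitely many elements of $\bK$. By \L o\'s's theorem, an open subgroup $V$ of $\cA$ or $\Gamma$ therefore determines open subgroups $V_\nu$ of $\cA_\nu$ or $\Gamma_0$. For most $\nu$, this correspondence respects indices, inclusions, normality, quotient groups, genera and constant fields. If $K_\nu=\Qb$ for all $\nu$, then every sequence of open subgroups of bounded index and genus arises in this way.

Let $h_\nu\in K_\nu(X)$ be nonconstant, and let $x_\nu$ be a root of $h_\nu(X)-t$. The compositum of all subfields of $\Qb(x_\nu)$ of degree $\le n$ over $\Qb(t)$ is stable under $\mathrm{Gal}(\Qb/K_\nu)$. It thus comes from a subfield $K_\nu(x_{\nu,n})\subseteq K_\nu(x_\nu)$. By Lemma \ref{lem:few}a), its degree is bounded in terms of $n$. These subfields hence define a tower $\bK(t)\subseteq\bK(\mathbf x_1)\subseteq\bK(\mathbf x_2)\subseteq\cdots$ of finite extensions. Let $\tU\le\cA$ be the subgroup fixing their union, and put $U=\tU\cap\Gamma$. We call $\tU$ and $U$ the \emph{limit groups} of $(h_\nu)$. The group $U$ has genus $0$, and the following hold.
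\begin{itemize}
\item[(L1)] In each finite quotient of $\cA$ (resp.\ $\Gamma$), the image of $\tU$ (resp.\ $U$) corresponds to the image of $\tU_{h_\nu}$ (resp.\ $U_{h_\nu}$) for most $\nu$.
\item[(L2)] Suppose that $U$ is open and $\deg(h_\nu)\to\infty$. Then for most $\nu$ there is a step $V'_\nu<U_\nu$ above $U_{h_\nu}$, and the degrees of any such steps tend to infinity.
\end{itemize}
Indeed, a Galois extension of degree $n$ has the same intersection with $K_\nu(x_\nu)$ as with $K_\nu(x_{\nu,n})$, and likewise over $\Qb$. This gives (L1). In (L2), for each $n$ and most $\nu$, every overgroup of $U_{h_\nu}$ of index $\le n$ contains $U_\nu$.

\subsection{Covering by several functions}

\begin{proof}[Proof of Theorem \ref{thm:incl}]
We use only the condition \eqref{eq:cover}, and take $K_\nu=\Qb$. If the theorem is false, there are functions $f_\nu,g_{1,\nu},\dots,g_{r,\nu}$ satisfying \eqref{eq:cover} such that $\deg(g_{i,\nu})\to\infty$ for all $i$, and
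\begin{equation}\label{eq:large}
\text{all orbits of $U_{f_\nu}$ on $\Gamma_0/U_{g_{i,\nu}}$ have relative size }>\varepsilon .
\end{equation}
The same then holds on the cosets of any overgroup of $U_{g_{i,\nu}}$. Let $P,U_1,\dots,U_r\le\Gamma$ be the limit groups. By (L1), all orbits of $P$ on $\Gamma/V$ have relative size $>\varepsilon$, for every open $V\ge U_i$. We construct an element of $U_{f_\nu}$ which violates \eqref{eq:cover}.

\smallskip
\emph{Step 1: The groups $U_i$ of infinite index.} Here $P$ has no finite orbit on $\Gamma/U_i$, so \eqref{eq:hyp} holds. If $U_i$ is tame, Theorem \ref{thm:tower} applies. If not, then above $U_i$ there are steps of type (1) with arbitrarily large $\ell$. By Lemma \ref{lem:chief}, every $N$ contains a large chief factor with $m>4/\varepsilon$ and $U_iN_1\ne U_iN_2$. By Lemma \ref{lem:alt}b) and c), every coset of $P\cap N$ in $P$ then has an element outside $\bigcup_\gamma U_i^\gamma$. Thus, for all sufficiently small $N_0$, the conjugates of all $U_i$ of infinite index meet $P\cap N_0$ in a nowhere dense set.

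For each open $U_i$, choose steps $V'_{i,\nu}<U_{i,\nu}$ as in (L2). For most $\nu$ they are of one and the same type in Theorem \ref{thm:nz}. In type (2), the preimage of the translations has index $\le6$ in $U_{i,\nu}$ and genus $\le1$, and so comes from an open subgroup of $\Gamma$. Take $N_0$ inside all these subgroups and inside all open $U_i$.

Now choose $\sigma\in P\cap N_0$ and $N\le N_0$ such that $\sigma N$ meets no conjugate of any $U_i$ of infinite index. We transfer this situation to $\Gamma_0$ by (L1), for some $\nu$ for which the chosen steps are very large compared to $r$, $1/\varepsilon$ and $[\Gamma:N]$. From here on we omit the index $\nu$. Then $\sigma\in U_f\cap N_0$, and no element of $\sigma N$ fixes a root of $g_i(X)-t$ for any of the indices $i$ treated so far.

\smallskip
\emph{Step 2: The steps of type (2).} For such a step, of degree $p$ or $p^2$, the group $N_0$ acts by translations on each fiber of $\Gamma_0/V_i'\to\Gamma_0/U_i$. The group $U_f\cap N$ acts nontrivially on each fiber. Otherwise $U_f$ would have an orbit of length $\le[\Gamma_0:N]$ on $\Gamma_0/V_i'$, contradicting \eqref{eq:large}. Hence a proportion of at most $1/p$ of the coset $\sigma(U_f\cap N)$ has a fixed point in a given fiber. There are at most $r[\Gamma_0:N]$ fibers in all. We may thus modify $\sigma$ within its coset so that it has no fixed point in any of them. Let $N^*\le N$ be the kernel of the action on these fibers. Then $N/N^*$ is abelian, and all elements of $\sigma N^*$ share the properties obtained so far.

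\smallskip
\emph{Step 3: The steps of type (1).} The image of $N$ in the monodromy group of such a step contains the nonabelian socle, so $N^*\not\le V_i'$. Take a chief series of $\Gamma_0$ leading from $N^*$ into all the groups $\core(V_i')$. For each remaining $i$, Lemma \ref{lem:chief} gives a large factor $N_1/N_2$ of this series with $m>4/\varepsilon$ and $U_{g_i}N_1\ne U_{g_i}N_2$. Going down the series, modify $\sigma$ at each of these factors according to Lemma \ref{lem:alt}b). Later modifications lie in $N_2$, and so do not disturb earlier ones. By Lemma \ref{lem:alt}c) and \eqref{eq:large}, the resulting element of $U_f$ lies in no conjugate of any $U_{g_i}$. This contradicts \eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rep}]
We may assume that all members have degree $>1$. By \cite[Lemma 3.2]{KK}, every element of $\Gamma$ then fixes a root of some $g_i(X)-t$. This is \eqref{eq:cover} for $f=X$. For $\varepsilon=\frac12$, Case 2) of Theorem \ref{thm:incl} is impossible.
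\end{proof}

\subsection{Kronecker conjugate functions}

Call two subgroups of $\Gamma$ \emph{Kronecker conjugate} if each is covered by the conjugates of the other. This property passes to quotients.

\begin{lemma}\label{lem:prime}
Let $U_1,U_2\le\Gamma$ be Kronecker conjugate, and let $p>[\Gamma:N]$ be a prime. Suppose that some surjection $N\to\mathbb{Z}/p\mathbb{Z}$ vanishes on $U_2\cap N$. Then an open subgroup of index $\ge p$ contains $U_1$ and a conjugate of $U_2$.
\end{lemma}

\begin{proof}
Factor out the core of the kernel of this surjection. Then $N$ becomes an elementary abelian Sylow $p$-subgroup, with $U_2\cap N\ne N$. The subspace $U_1\cap N$ is covered by the fewer than $p$ conjugates of $U_2\cap N$, and so lies in one of them. By symmetry, we may assume after conjugation that $U_1\cap N=U_2\cap N=:R$. Let $B$ be the normalizer of $R$. The subgroups $U_1/R$ and $U_2/R$ of $B/R$ have order prime to $p$. By the Schur--Zassenhaus theorem, both are conjugate into the same complement of $N/R$.
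\end{proof}

We use Merel's theorem \cite{Me}, which bounds the torsion of elliptic curves over number fields of given degree, in the following form. \emph{If a curve of genus $\le1$ over a number field $L$ has an $L$-automorphism of finite order $n$, then $n$ is bounded in terms of $[L:\Q]$.} Indeed, in genus $1$ the twelfth power of the automorphism is translation by an $L$-rational point of the Jacobian. In genus $0$ one has $\zeta_n+\zeta_n^{-1}\in L$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $f_\nu,g_\nu\in K_\nu(X)$ are Kronecker conjugate and have no common left factor of degree $>d$, where $[K_\nu:\Q]\le e$ and $\deg(g_\nu)\to\infty$. Let $\tU_1,U_1$ be the limit groups of $(f_\nu)$, and $\tU_2,U_2$ those of $(g_\nu)$. By Lemma \ref{lem:transl}, (L1) and compactness, each of $\tU_1,\tU_2$ is covered by the $\Gamma$-conjugates of the other. In particular, $U_1$ and $U_2$ are Kronecker conjugate. Again by (L1),
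\begin{equation}\label{eq:nocommon}
\text{every subgroup of $\Gamma$ containing $U_1$ and a conjugate of $U_2$ has index $\le d$.}
\end{equation}

\emph{Step 1: Both $U_1$ and $U_2$ are tame.} Put $b=\max(m_0,d+1)$, and suppose that $A_b$ is a section of the geometric monodromy group of $f=f_\nu$ or of $g=g_\nu$. By Lemmas \ref{lem:chief} and \ref{lem:alt}a), there is a large chief factor of $\Gamma_0$ with $m\ge b$ for which $D(U_f)$ or $D(U_g)$ is nonempty. Choose $\tau\in U_f$ as in Lemma \ref{lem:alt}b). It lies in some $U_g^\gamma$, whence $D(U_g^\gamma)\subseteq D(U_f)$. By symmetry, these sets have the same size, and so are equal. Their stabilizer contains $U_f$ and $U_g^\gamma$, and has index $\ge m>d$. This is impossible. By (L1), $A_b$ is therefore not a section of $\Gamma/\core(U_i)$ for $i=1,2$.

\smallskip
\emph{Step 2: The group $U_2$ has infinite index.} Otherwise, (L2) and Step 1 give steps $V'_\nu<U_{2,\nu}$ of type (2) with $p\to\infty$. Let $N$ be the core in $\Gamma_0$ of the preimage of the translations. Its index is bounded. For large $p$, it thus induces a nontrivial group of translations, whereas $U_{g_\nu}\cap N$ acts trivially. By Lemma \ref{lem:prime}, $f_\nu$ and $g_\nu$ have a common left factor of degree $\ge p$, a contradiction.

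\smallskip
\emph{Step 3: Reduction to towers of isogenies.} The conclusion of Theorem \ref{thm:tower} fails for $(P,U)=(U_1,U_2)$ and for $(P,U)=(U_2,U_1)$. So for small $N$, each of $U_1\cap N$ and $U_2\cap N$ lies in a conjugate of the other. Comparing orders in finite quotients shows that they are conjugate. After replacing $\tU_2$ by a $\Gamma$-conjugate, we have
$$U_1\cap N=U_2\cap N=:R$$
for all sufficiently small $N$. The normalizer $B$ of $R$ in $\Gamma$ contains $U_1$ and $U_2$, and hence is open by \eqref{eq:nocommon}. We shrink $N$ so that the following hold.
\begin{itemize}
\item[i)] The group $N$ lies in $B$ and is normal in $\cA$.
\item[ii)] The conclusions of Lemma \ref{lem:torus} hold for $U_1$ and for $U_2$, with $T=N/R$.
\item[iii)] For $\gamma\in\Gamma\setminus B$, the group $R\cap R^\gamma$ is not open in $R$.
\end{itemize}
To see that iii) can be arranged, note that $R$ has finitely many conjugates. If $R\cap R^\gamma$ is open in $R$, then for small $N'$ the group $R\cap N'$ lies in its conjugate $R^\gamma\cap N'$, and so equals it.

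By Lemma \ref{lem:prime} and \eqref{eq:nocommon}, the infinite abelian group $T$ has a quotient of order $p$ for only finitely many primes $p$. Since $T$ has at most two generators, there is a prime $p$ for which $E=T\otimes\Q_p$ has dimension $1$ or $2$.

\smallskip
\emph{Step 4: An affine action.} The normalizer $\widetilde B$ of $R$ in $\cA$ contains $\tU_1$ and $\tU_2$, and acts linearly on $E$. As $B/N$ is finite, its cohomology with coefficients in $E$ vanishes in positive degrees. Hence the action of $N$ on $E$ by translations, via $N\to T\to E$, extends to an affine action of $B$ with the given linear part. This extension is unique up to conjugation by a translation. All its orbits are infinite. By \eqref{eq:nocommon},
\begin{equation}\label{eq:nofix}
\text{$U_1$ and $U_2^\gamma$ have no common fixed point in $E$, for any $\gamma\in B$.}
\end{equation}

Each $U_i$ acts through the finite group $U_i/R$, and so has a fixed point. If $U_i=U_i^0$ for some $i$, then $U_i$ acts trivially, contradicting \eqref{eq:nofix}. By Lemma \ref{lem:torus}b), each $U_i$ therefore has exactly one fixed point, and the linear action of $B$ fixes no nonzero vector.

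It follows that the affine action extends to $\widetilde B$. Indeed, for $\sigma\in\widetilde B$, the uniqueness statement above gives an affine map $\varphi_\sigma$ with linear part $\sigma$ such that $\varphi_\sigma x\varphi_\sigma^{-1}$ acts as $\sigma x\sigma^{-1}$ for all $x\in B$. No nontrivial translation commutes with $B$. So $\varphi_\sigma$ is unique, and $\sigma\mapsto\varphi_\sigma$ is the required extension. Since $U_1\trianglelefteq\tU_1$, the fixed point of $U_1$ is fixed by $\tU_1$. The same holds for $U_2^\gamma\trianglelefteq\tU_2^\gamma$ with $\gamma\in B$.

\smallskip
\emph{Step 5: The eigenvalue $1$.} By iii), there is $a\in R$ which lies in no $R^\gamma$ with $\gamma\in\Gamma\setminus B$. Since $\tU_2^\gamma\cap N=R^\gamma$, the element $a$ avoids the closed set $\bigcup_{\gamma\in\Gamma\setminus B}\tU_2^\gamma$. So does $aH$, for some open subgroup $H\le\tU_1$. We may assume $H\cap\Gamma\le U_1^0$.

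For $\sigma\in H$, the element $a\sigma\in\tU_1$ must then lie in $\tU_2^\gamma$ for some $\gamma\in B$. It fixes the fixed point of $U_1$ and that of $U_2^\gamma$. These are different by \eqref{eq:nofix}. As $a$ acts trivially on $E$, every $\sigma\in H$ has the eigenvalue $1$.

\smallskip
\emph{Step 6: Rational torsion.} Since $\dim E\le2$, the Brauer--Nesbitt theorem shows that the trivial representation is a composition factor of $E$ as an $H$-module. Thus $T$ has an $H$-stable subquotient $\mathbb{Z}_p$ with trivial action. Multiplying by a small $H$-stable open subgroup, we obtain for every $j$ open $H$-stable subgroups $R\le M_2\le M_1\le N$ such that $M_1/M_2$ is cyclic of order $p^j$ and is centralized by $H$.

Put $H_i=HU_1^0M_i$ for $i=1,2$. These are open subgroups of $\cA$, with $H_2\trianglelefteq H_1$ and $H_1/H_2\cong M_1/M_2$. Their fixed fields have the same constant field $\mathbf L$, namely the one determined by $H\Gamma$. It is a finite extension of $\bK$ which does not depend on $j$. The group $H_2\cap\Gamma=U_1^0M_2$ has genus $\le1$ by Lemma \ref{lem:torus}a). Hence some curve of genus $\le1$ over $\mathbf L$ has an $\mathbf L$-automorphism of order $p^j$. For most $\nu$, the same holds over a number field of degree $\le e[\mathbf L:\bK]$. For large $j$, this contradicts Merel's theorem.
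\end{proof}

\section{Existence results}\label{sec:exist}

Steps 4 to 6 of the last proof indicate where examples over growing fields can be found: among two quotients of one tower of isogenies by rotations with different centers. The pair $T_n,-T_n$, which goes back to \cite{DLS}, is of this form. Its two value sets differ only by quadratic conditions. The cyclic cubic $u$ removes this difference, much as in the classical examples of Kronecker equivalent number fields (cf.\ \cite{Je}).

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\F_q$ be a residue field of $\Q(\zeta_{2n})$ of odd characteristic, so that $q\equiv1\bmod 2n$. Let $\chi$ be its quadratic character. For $s\in\F_q\setminus\{\pm2\}$, let $a(s)$ be the number of solutions of $T_n(x)=s$ in $\F_q$. We claim that
\begin{equation}\label{eq:count}
a(s)-a(-s)=\chi(s+2)-\chi(s-2).
\end{equation}
Write $s=z+z^{-1}$. If $\chi(s^2-4)=1$, then $a(s)$ is the number of $y\in\F_q^\times$ with $y^n=z$. Since $-1$ is an $n$-th power, both sides of \eqref{eq:count} vanish. Otherwise, $a(s)$ is the number of solutions of $y^n=z$ in the group of $(q+1)$-th roots of unity. As $\gcd(n,q+1)=2$, this number is the same as for $T_2=X^2-2$. Hence $a(s)=1+\chi(s+2)$ and $a(-s)=1+\chi(2-s)$. This proves \eqref{eq:count}, because $\chi(-1)=1$.

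Put $s=4w-2$ and $w'=\frac1{1-w}$. The right side of \eqref{eq:count} becomes $\chi(w)-\chi(w')$, which sums to zero over each orbit of $w\mapsto w'$ in $\F_q\setminus\{0,1\}$. These orbits are the nonempty fibers of $u$ over the elements of $\F_q$. Thus $f$ and $g$ take every value in $\F_q$ equally often. Both take the value $\infty$, so they are Kronecker conjugate.

To bound the common left factors, work over $\Qb$, with $t=u(w)$. The equations $T_n(x)=\pm(4w-2)$ have the same splitting field $\Qb(y)$ over $\Qb(w)$, where $y^n+y^{-n}=4w-2$. Its Galois group is dihedral of order $2n$, and the two root fields are fixed by non-conjugate reflections.

The field $F=\Qb(\sqrt w,\sqrt{w-1})=\Qb(y^{n/2})$ is Galois of degree $12$ over $\Qb(t)$. The extension $\Qb(y)/F$ is cyclic of degree $n/2$. It is totally ramified at the places over $w=\infty$, and unramified elsewhere. Its two other conjugates over $\Qb(t)$ are ramified over $w=0$ and over $w=1$, respectively. So the compositum of the three has Galois group $A\cong(\mathbb{Z}/\frac n2\mathbb{Z})^3$ over $F$.

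Let $G$ be the Galois group of this compositum over $\Qb(t)$, and let $V\le G$ be the stabilizer of $w$. View $U_f$ and $U_g$ as subgroups of $V$. Both meet $A$ in the kernel of the first coordinate. If $\gamma\notin V$, then $U_g^\gamma$ contains the kernel of another coordinate. In this case $\langle U_f,U_g^\gamma\rangle$ contains $AU_f$, which has index $6$. If $\gamma\in V$, then $\langle U_f,U_g^\gamma\rangle=V$ has index $3$, because two non-conjugate reflections generate a dihedral $2$-group. This completes the proof.
\end{proof}

Theorem \ref{thm:main} does not describe the pairs which have a large common left factor. One cannot simply cancel this factor, since the cofactors need not be Kronecker conjugate, as the pair $u(X)$, $u(-X^2)$ shows. We leave the following open.

\begin{question}
Let $f$ and $g$ be Kronecker conjugate over a number field $K$. Can one write $f=h\circ f_0$ and $g=h\circ g_0$ over $\Qb$, with $\deg(f_0)$ and $\deg(g_0)$ bounded in terms of $[K:\Q]$?
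\end{question}

\end{document}
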